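\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{arithmetic right-angled polyhedra not tiled by octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an ideal right-angled hyperbolic polyhedron with 30 vertices which is commensurable with the regular ideal octahedron but cannot be tiled by it, disproving a conjecture of Allcock, Devlin, Felikson, Kontorovich and Whitehead.
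Then we show that no finite set of ideal right-angled polyhedra tiles all members of this commensurability class, and that every member is nevertheless an integer linear combination of regular ideal octahedra.
\end{abstract}

\maketitle

\section{Introduction}
A polyhedron in $\HH$ is ideal right-angled if its vertices are at infinity and its dihedral angles are $\pi/2$.
The reflections in its faces generate a lattice, and the polyhedron is called arithmetic if this lattice is.
The simplest example is the regular ideal octahedron $\cO$, two copies of which form the complement of the Borromean rings \cite{ThurstonNotes}.
Such polyhedra appear in Hatcher's arithmetic link complements \cite{Hatcher}, in Gan's classification of alternating links with two totally geodesic checkerboard surfaces \cite{Gan}, and in the polyhedral circle packings of Kontorovich and Nakamura \cite{KN}.
Settling a conjecture of Kontorovich and Nakamura, Allcock, Devlin, Felikson, Kontorovich and Whitehead prove that an arithmetic ideal right-angled polyhedron is commensurable with $\cO$, with the square antiprism $\mathcal{A}$ or with the rhombicuboctahedron $\mathcal{R}$ \cite{ADFKW}.
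They also prove that in the last two cases it is tiled by $\mathcal{A}$ or by $\mathcal{R}$ respectively \cite[Theorem 1.5]{ADFKW}.
The tiles are not required to meet face to face.
In the first case they obtain only a tiling by a quarter of $\cO$, which is a triangular bipyramid with two finite vertices.
They conjecture that \textit{every ideal right-angled polyhedron commensurable with $\cO$ is tiled by $\cO$} \cite[Section 1.4 and Conjecture 7.11]{ADFKW}.
This would assemble all arithmetic ideal right-angled polyhedra from three of them.

In this article, we show that the conjecture is false.
There is an ideal right-angled polyhedron $Q_1$ with 30 vertices and volume $11\vol(\cO)$ which is commensurable with $\cO$ and is not tiled by $\cO$ (Theorem \ref{counterexample}).
The conjecture cannot be repaired by allowing finitely many further tiles.
We extend $Q_1$ to a sequence $Q_n$ in the same commensurability class such that any finite set of ideal right-angled polyhedra, arithmetic or not, tiles only finitely many $Q_n$ (Theorem \ref{no finite set}).
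So the finite vertices of the tile in \cite{ADFKW} cannot be avoided.
On the other hand, the conjecture becomes true if tiles may be subtracted as well as added (Theorem \ref{signed}).
In particular all volumes in this class are integer multiples of $\vol(\cO)$, where \cite[Theorem 1.5]{ADFKW} gives multiples of $\vol(\cO)/4$.
This determines the set of volumes of arithmetic ideal right-angled polyhedra.

One step of our argument uses a cusp rectangulation, as in \cite[Theorem 3.3]{Gan}.
There, geodesic planes cut each horosphere into quadrilaterals with parallel sides, so a condition verified at one place spreads over a whole cusp and then along edges to the other cusps.
A tiling by ideal right-angled polyhedra cuts horospheres in the same way, and the condition that we spread is a rationality condition on planes.
It produces an integer height function on the vertices which every tiling has to respect.
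The polyhedra $Q_n$ are built so that this is impossible in the rectangulation of one cusp.

\subsection{Organization}
In Section \ref{definitions}, we fix terminology and describe the tiling of $\HH$ by bipyramids.
In Section \ref{proofs}, we prove that tilings respect heights, construct the polyhedra $Q_n$ and show that they are not tiled.
Then we turn to signed tilings and volumes.
The results of \cite{ADFKW} are used only in Corollary \ref{volumes}.

\subsection{Acknowledgement}
Several ideas are borrowed.
Coloring points with three colors by a 2-adic valuation, so that no line sees all three, is Monsky's idea \cite{Monsky}.
Height functions as obstructions to tiling are due to Thurston \cite{ThurstonTiling}, following Conway and Lagarias, who also compare tilings with signed tilings \cite{CL}.

\section{definitions} \label{definitions}
We use the upper half space model $\HH=\{(z,t): z\in\mathbb{C},\ t>0\}$.
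Polyhedra are convex, and have finite volume unless we say otherwise.

\begin{Def}
For a right-angled polyhedron $P$, let $\Gamma(P)$ be the group generated by the reflections in its faces.
Two such polyhedra are \textit{commensurable} if, after moving one by an isometry, their groups have a common subgroup of finite index.
\end{Def}

\begin{Def}
A \textit{tiling} of a polyhedron $Q$ is an expression of $Q$ as a finite union of polyhedra with disjoint interiors, called \textit{tiles}.
As in \cite[Section 2.1]{ADFKW}, faces of tiles need not match.
A set $\mathcal{S}$ of polyhedra \textit{tiles} $Q$ if there is a tiling in which each tile is isometric to a member of $\mathcal{S}$.
A \textit{signed tiling} of $Q$ by $\cO$ is an identity $\one_Q=\sum_j n_j\one_{O_j}$ of indicator functions, valid almost everywhere, where the sum is finite, $n_j\in\ZZ$ and each $O_j$ is isometric to $\cO$.
\end{Def}
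An ideal polyhedron contained in $Q$ has its vertices among those of $Q$.
So for ideal tiles the finiteness in this definition is automatic.

\begin{Def}
Let $P$ be an ideal right-angled polyhedron with a vertex at $\infty$.
The four faces at $\infty$ are vertical, and they bound a rectangle in $\mathbb{C}$ which we call the \textit{shadow} of $P$.
\end{Def}
The corners of the shadow are vertices of $P$.
The shadow of $\cO$ is a square, and its center is the vertex opposite to $\infty$.

\begin{Def}
A \textit{Gaussian point} is a point of $\QQ(i)\cup\{\infty\}$.
Let $V=\QQ\times\QQ(i)\times\QQ$, with the quadratic form $q(A,B,C)=|B|^2-AC$.
A vector $e=(A,B,C)$ with $q(e)>0$ defines the circle or line
$$A|z|^2+2\re(\bar{B}z)+C=0$$
and the plane of $\HH$ bounded by it.
We call the circle, line or plane \textit{rational} if it is defined by some $e\in V$ with $q(e)=1$.
An ideal right-angled polyhedron is \textit{rational} if its vertices are Gaussian and its faces lie in rational planes.
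\end{Def}
Thus a circle is rational if it has Gaussian center and rational radius.
A line is rational if it contains a point of $\QQ(i)$ and has a unit direction vector in $\QQ(i)$.
Viewing $V$ as the Hermitian matrices over $\QQ(i)$, we have $q=-\det$, so $SL_2(\QQ(i))$ preserves rationality.
This group is transitive on Gaussian points.
Put $b(x,y)=q(x+y)-q(x)-q(y)$.
If $q(e)=1$, the reflection in the plane of $e$ acts by $s_e(x)=x-b(x,e)e$.
It also preserves Gaussian points and rational planes.

\begin{Def}
For $z\in\QQ(i)$ let $\nu(z)$ be the exponent of $2$ in $|z|^2$, with $\nu(0)=+\infty$.
This is the valuation of $\QQ(i)$ at the prime $1+i$.
The \textit{color} $\chi(z)\in\ZZ/3$ of a Gaussian point is
$$\chi(z)=\begin{cases}0 & \text{if } z=\infty \text{ or } \nu(z)\leq 0,\\ 1 & \text{if } \nu(z)=1,\\ 2 & \text{if } \nu(z)\geq 2.\end{cases}$$
A \textit{height function} of a rational polyhedron is an integer valued function $h$ on its vertices such that $h\equiv\chi \pmod 3$, and $|h(u)-h(v)|\leq 1$ whenever $u$ and $v$ lie on a common face.
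\end{Def}

\subsection{bipyramid decomposition} \label{bipyramid}
Call $x+iy\in\ZZ[i]$ \textit{even} or \textit{odd} according to the parity of $x+y$.
An even point has color $1$ if $x,y$ are odd and color $2$ if $x,y$ are even.
For an odd point $c$, let $S_c$ be the unit hemisphere centered at $c$, let $\sigma_c$ be the reflection in $S_c$, and let $B_c$ be the square with corners $c\pm1\pm i$.
We call these four corners the \textit{neighbors} of $c$.
Two hemispheres $S_c,S_{c'}$ are orthogonal if $c,c'$ are neighbors, and are otherwise disjoint in $\HH$.
No three odd points are pairwise neighbors.
The region $\cD$ lying on or above all the $S_c$ is a right-angled polyhedron with infinitely many faces.
It is a fundamental domain for the right-angled Coxeter group $W$ generated by the $\sigma_c$, in which two distinct generators commute exactly when their centers are neighbors.

\begin{Def}
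A \textit{lattice rectangle} is a rectangle with corners in $\ZZ[i]$ and sides parallel to the axes.
The \textit{column} $\cD(R)$ is the part of $\cD$ lying over a lattice rectangle $R$.
\end{Def}
A column is a right-angled polyhedron.
Its ideal vertices are $\infty$ and the even points of $R$.
Its finite vertices are the points $(c,1)$, where $c$ is an odd corner of $R$.
The column $\cB=\cD([0,1]^2)$ is the right-angled triangular bipyramid of \cite{PV,ADFKW}, and $\cD([0,2]^2)$ is a copy of $\cO$ made of four bipyramids.
Hence $\cB$ is commensurable with $\cO$.

The images of $\cB$ under $\Gamma(\cB)$ tile $\HH$, and we call them \textit{cells}.
A cell has two finite vertices, and each of its faces contains exactly one of them.
It has three \textit{ideal edges}, which join its ideal vertices in pairs.
The four cells around an ideal edge form a copy of $\cO$.
This is clear for the two vertical ideal edges of $\cB$, and the symmetry $z\mapsto 2/\bar{z}$ of $\cB$ takes the third ideal edge to a vertical one.

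\section{proofs of the main results} \label{proofs}
\subsection{Tiles of a rational polyhedron are rational}
The following lemma plays the role of the rectangulation in \cite{Gan}.

\begin{Lemma} \label{rectangulation}
Let $Q$ be an ideal right-angled polyhedron with a vertex at $\infty$, tiled by ideal right-angled polyhedra.
The shadows of the tiles with a vertex at $\infty$ tile the shadow $R$ of $Q$.
Any two of them are joined by a chain of shadows in which consecutive members share a segment, and their sides are parallel to the sides of $R$.
\end{Lemma}
\begin{proof}
A sufficiently high horizontal horosphere meets only the tiles with a vertex at $\infty$, and meets each of them in a copy of its shadow.
This proves the first claim.
Any two shadows can be joined by a path in $R$ avoiding all corners.
If two shadows share a point which is a corner of neither, then they share a segment, and so their sides have the same two directions.
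Finally, some shadow has a side contained in $\partial R$.
\end{proof}

\begin{Prop} \label{tiles rational}
If a rational polyhedron $Q$ is tiled by ideal right-angled polyhedra, then every tile is rational.
\end{Prop}
\begin{proof}
The vertices of a tile are vertices of $Q$, so they are Gaussian.
Let $F$ be a face of a tile, and move a vertex of $F$ to $\infty$ by an element of $SL_2(\QQ(i))$.
By Lemma \ref{rectangulation}, $F$ lies over a line parallel to a side of the shadow of $Q$.
This line has a unit direction vector in $\QQ(i)$, and it contains another vertex of $F$.
Hence it is rational.
\end{proof}

We will also need the fact that a shadow has a vertex in its interior.

\begin{Lemma} \label{inner vertex}
Let $\mathcal{S}$ be a finite set of ideal right-angled polyhedra.
There is $\kappa>0$ with the following property.
If $P$ is isometric to a member of $\mathcal{S}$, has a vertex at $\infty$, and has a shadow with longer side $s$, then some vertex of $P$ lies in the shadow at distance at least $\kappa s$ from its boundary.
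\end{Lemma}
\begin{proof}
Up to Euclidean similarity there are finitely many such $P$, so it is enough to find a vertex in the interior of the shadow.
Let the shadow have a corner at $0$ and sides along the positive axes.
The two non-vertical faces at $0$ are bounded by circles with diameters $[0,\alpha]$ and $[0,i\beta]$, where $\alpha$ and $i\beta$ are vertices of $P$ on the sides of the shadow.
Their common edge ends at the vertex $\alpha\beta(\beta+i\alpha)/(\alpha^2+\beta^2)$, which lies in $(0,\alpha)\times(0,\beta)$.
\end{proof}

\subsection{A height condition}
\begin{Lemma} \label{two colors}
The Gaussian points on the boundary of a rational plane have at most two colors.
\end{Lemma}
\begin{proof}
Suppose $z_0,z_1,z_2$ lie on the boundary and have colors $0,1,2$.
Then $\nu(z_1-z_2)=1$, so $|z_1-z_2|$ is irrational.
This rules out a rational line.
So the three points lie on a circle of rational radius $\rho$, and they span a Euclidean triangle of rational area $\Delta$.
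We have
$$|z_0-z_1|^2\,|z_0-z_2|^2\,|z_1-z_2|^2=(4\rho\Delta)^2.$$
The exponent of $2$ is $2\nu(z_0)+1$ on the left and is even on the right, a contradiction.
\end{proof}

For each rational plane $H$, fix a color $m(H)$ missing from its boundary.
A \textit{level} on $H$ is an integer valued function on the Gaussian points of $\partial H$ which is congruent to $\chi$ and takes values in $\{\ell+1,\ell+2\}$ for some integer $\ell\equiv m(H) \pmod 3$.
There is one level for each such $\ell$.
Any two levels on $H$ differ by a constant multiple of $3$, so two levels which agree at one point are equal.

\begin{Lemma} \label{height exists}
A rational polyhedron $P$ has a height function, unique up to adding a multiple of $3$.
On each face, a height function is the restriction of a unique level on the plane of that face.
\end{Lemma}
\begin{proof}
To an edge oriented from $u$ to $v$ assign the number in $\{-1,0,1\}$ congruent to $\chi(v)-\chi(u)$.
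A height function must increase by this number along the edge, which gives uniqueness.
Along the edges of a face, these numbers are the increments of any level on its plane.
So they sum to zero around each face.
Since the boundary of $P$ together with its vertices is a sphere, they are the increments of a function $h\equiv\chi$.
On each face $h$ agrees with a level, so it is a height function.
\end{proof}

\begin{Th} \label{height restricts}
Let $Q$ be a rational polyhedron with height function $h$, tiled by ideal right-angled polyhedra.
Then $h$ restricts to a height function on every tile.
In particular, if $u$ and $v$ are joined by a path of $k$ edges of a tile, then $|h(u)-h(v)|\leq k$.
\end{Th}
\begin{proof}
By Proposition \ref{tiles rational} and Lemma \ref{height exists}, each tile has height functions.
Call two tiles adjacent if their intersection is 2-dimensional.
The intersection then spans a plane containing a face of each.
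Say that height functions of adjacent tiles \textit{match} if they determine the same level on this plane.
Matching is a bijection between the height functions of the two tiles.
So a height function can be transported along any path in the interior of $Q$ which avoids the edges of the tiles and is transverse to their faces.

We claim that transport around a loop is the identity.
The interior of $Q$ is simply connected, so by general position it suffices to consider a small loop around a generic point of an edge $E$ of a tile.
All the faces crossed by this loop lie in planes containing $E$.
Let $u$ be an endpoint of $E$.
It is a Gaussian point on the boundary of each of these planes.
Suppose the loop enters a tile through the plane $H$ and leaves it through the plane $H'$.
If $H=H'$, the two levels are equal.
If $H\neq H'$, then $E$ is an edge of this tile, and both levels assign to $u$ its height in the tile.
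Hence the value at $u$ stays the same all the way around, which proves the claim.

We can therefore choose a height function $h_P$ on each tile $P$ so that adjacent tiles match.
Let $v$ be a vertex of $Q$.
By Lemma \ref{rectangulation}, any two tiles at $v$ are joined by a chain of tiles which are adjacent along faces containing $v$.
So $h_P(v)$ does not depend on the tile $P$ at $v$, and we denote it by $h'(v)$.

A face $F$ of $Q$ is a union of faces of tiles.
These are ideal polygons, obtained by cutting $F$ along disjoint diagonals.
Each determines a level on the plane of $F$, and two polygons with a common vertex determine the same level.
Thus $h'$ agrees with a single level on $F$.
It follows that $h'$ is a height function of $Q$, and $h-h'$ is a constant multiple of $3$.
\end{proof}

\subsection{Polyhedra made of columns}
Let $Z$ be a finite set of odd points, and put
$$Y=\{1\}\cup\{\sigma_c : c\in Z\}\cup\{\sigma_c\sigma_{c'} : c,c'\in Z \text{ are neighbors}\}\subset W.$$
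Choose a lattice rectangle $R(1)$ containing $B_c$ for all $c\in Z$.
For each $c\in Z$ choose a lattice rectangle $R(\sigma_c)$ containing $B_c$.
For neighbors $c,c'\in Z$ put $R(\sigma_c\sigma_{c'})=R(\sigma_c)\cap R(\sigma_{c'})$.
Define
\begin{equation} \label{union}
Q=\bigcup_{y\in Y} y\,\cD(R(y)).
\end{equation}

\begin{Lemma} \label{columns}
Suppose that $y\sigma_c\in Y$ whenever $y\in Y$ and $c$ is an odd corner of $R(y)$.
Then $Q$ is a rational ideal right-angled polyhedron commensurable with $\cO$.
\end{Lemma}
\begin{proof}
If $y$ and $y\sigma_c$ both lie in $Y$, then this pair is $\{1,\sigma_c\}$ or $\{\sigma_{c'},\sigma_{c'}\sigma_c\}$.
In both cases
\begin{equation} \label{agree}
R(y)\cap B_c=R(y\sigma_c)\cap B_c,
\end{equation}
and this set contains a unit square.
So the two corresponding pieces of \eqref{union} meet, and $Q$ is connected.

We describe $Q$ near a point $p=yp_0$, where $y\in Y$ and $p_0=(z_0,t_0)\in\cD(R(y))$.
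Let $T$ be the set of odd $c$ with $p_0\in S_c$.
It is empty, a single point, or a pair of neighbors.
Write $W_T$ for the group generated by the $\sigma_c$ with $c\in T$.
The translates of $\cD$ containing $p$ are indexed by the coset $yW_T$.
Let $y_0$ be the shortest element of this coset.
Every prefix of a reduced word for an element of $Y$ lies in $Y$, so $y_0\in Y$.
Put $T'=\{c\in T: y_0\sigma_c\in Y\}$.
Then
$$Y\cap yW_T=y_0W_{T'}.$$
Indeed, the left side is contained in the right side by the prefix property.
The converse is clear unless $T'$ has two elements.
In that case $y_0=1$, because no three odd points are pairwise neighbors, and then $W_{T'}\subset Y$ by definition.

The point $z_0$ is interior to $B_c$ for $c\in T$.
By \eqref{agree}, the rectangles indexed by $y_0W_{T'}$ coincide near $z_0$.
Near $p_0$, the column $\cD(R(y_0))$ is an intersection of mutually orthogonal half spaces, bounded by the $S_c$ with $c\in T$ and by the vertical sides through $p_0$.
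The set $y_0^{-1}Q$ is locally the union of its images under $W_{T'}$.
This is the intersection of the same half spaces with those indexed by $T'$ omitted.
There are at most three half spaces to begin with, and there are three only if $T=\{c\}$ and $z_0=c$ is a corner of $R(y_0)$.
In that case $T'=\{c\}$ by hypothesis.
So near each of its points, $Q$ is an intersection of at most two orthogonal half spaces.

A closed, connected, locally convex subset of $\HH$ is convex (see \cite[Proposition II.4.14]{BH}).
Since $Q$ is a finite union of cells, it is a right-angled polyhedron of finite volume, and we have shown that it has no finite vertex.
The group $\Gamma(Q)$ has finite index in $\Gamma(\cB)$, so $Q$ is commensurable with $\cO$.
It is rational because all cells have Gaussian ideal vertices and rational face planes.
\end{proof}

The vertices of $Q$ are the points $y(\infty)$ and $y(z)$, where $y\in Y$ and $z$ is an even point of $R(y)$.
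The image under $y$ of a vertical side of $\cD(R(y))$ lies in a face of $Q$.
Therefore
\begin{equation} \label{common face}
y(\infty) \text{ and } y(z) \text{ lie on a common face of } Q \text{ for every even } z\in\partial R(y).
\end{equation}
If $c\in R(1)$ is odd and $c\notin Z$, then $S_c$ contains a face of $Q$.
Its vertices include those of the points $c\pm1$, $c\pm i$ which lie in $R(1)$.

We now take $Z$ to be a union of concentric rings.
Write $\|x+iy\|=\max(|x|,|y|)$.
For an odd point $|x|\neq|y|$, so there is a unique direction in $\{\pm1,\pm i\}$ along which its coordinate of larger absolute value moves away from $0$.
We call it the outward direction, and its negative the inward direction.

\begin{Def}
For $n\geq1$ let $R(1)=\{\|z\|\leq 4n-2\}$, and let $Z$ consist of the odd points $c$ with $\|c\|\in\{4j,4j+1\}$ for some $0\leq j\leq n-1$.
Let $u_c$ be the outward direction if $\|c\|=4j+1$ and the inward direction if $\|c\|=4j$.
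Put $R(\sigma_c)=B_c\cup(B_c+u_c)$.
We denote the union \eqref{union} by $Q_n$.
\end{Def}

\begin{Prop} \label{Qn}
$Q_n$ is a rational ideal right-angled polyhedron commensurable with $\cO$.
\end{Prop}
\begin{proof}
We check the hypothesis of Lemma \ref{columns}, using the symmetries of the square $R(1)$ and writing points as pairs of coordinates.
The corners of $R(1)$ are even.
The odd corners of $R(\sigma_c)$ are the two neighbors $c-u_c\pm iu_c$ of $c$.
For $c=(4j+1,k)$ with $|k|\leq 4j$ they are $(4j,k\pm1)$.
For $c=(4j,k)$ with $|k|\leq 4j-1$ they are $(4j+1,k\pm1)$.
All of these lie in $Z$.

Up to symmetry, the pairs of neighbors $c,c'$ in $Z$ are
\begin{enumerate}
\item[(a)] $(4j,k)$ and $(4j+1,k\pm1)$, with $k$ odd and $|k|\leq 4j-1$;
\item[(b)] $(4j+1,4j)$ and $(4j,4j+1)$;
\item[(c)] $(4j,4j-1)$ and $(4j-1,4j)$, with $j\geq1$.
\end{enumerate}
In cases (a) and (b), each point is a corner of the rectangle of the other.
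So $R(\sigma_c\sigma_{c'})$ is the unit square whose odd corners are $c$ and $c'$, and the hypothesis holds since $\sigma_{c},\sigma_{c'}\in Y$.
In case (c), $R(\sigma_c\sigma_{c'})=[4j-2,4j]^2$ has no odd corner.
\end{proof}

Let $h$ be the height function of $Q_n$ with $h(\infty)=0$.
For $z\in R(1)$ let $d(z)=4n-2-\|z\|$ be the distance to the boundary of the shadow $R(1)$.
The next lemma says that the height drops by $3$ across each ring.

\begin{Lemma} \label{heights}
Put $t_j=3(j-n)+1$ for $-1\leq j\leq n-1$.
An even point $z\in R(1)$ with $4j<\|z\|\leq 4j+4$ has height $t_j$ if its color is $1$, and $t_j+1$ if its color is $2$.
Every vertex $v\neq\infty$ of $Q_n$ satisfies
$$h(v)\leq 4-\tfrac34\,d(v).$$
\end{Lemma}
\begin{proof}
Fix $0\leq j\leq n-1$, and consider the faces on the hemispheres $S_c$ with $c\in R(1)$ and $\|c\|\in\{4j+2,4j+3\}$.
Each has vertices of colors $1$ and $2$, so its heights are $\tau$ and $\tau+1$ for some $\tau\equiv1\pmod 3$.
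The faces with $\|c\|=4j+2$ form a closed chain in which consecutive members share a vertex, and each face with $\|c\|=4j+3$ shares a vertex with one of them.
So $\tau$ has the same value $\tau_j$ for all these faces.
Their vertices include all even $z\in R(1)$ with $4j<\|z\|\leq 4j+4$, except the points $(4j+4)(\pm1\pm i)$.
The point $4n-2$ has color $2$ and lies on a face with $\infty$.
Hence its height is $-1$, and $\tau_{n-1}=-2$.

Let $c,c'$ be a pair of type (a) or (b) in the proof of Proposition \ref{Qn}, and put $y=\sigma_c\sigma_{c'}$.
The even corners of the unit square $R(y)$ are fixed by $y$.
They are a point $z'$ of color $1$ with $\|z'\|=4j+1$, and a point $z$ of color $2$ with $\|z\|=4j$.
The vertex $y(\infty)=(c+c')/2$ has $\nu=-1$, so its color is $0$.
By \eqref{common face},
\begin{equation} \label{drop}
h(z')=\tau_j,\qquad h(y(\infty))=\tau_j-1,\qquad h(z)=\tau_j-2.
\end{equation}
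For $j\geq1$, the pair $(4j,1),(4j+1,0)$ has $z=4j$, so $\tau_{j-1}+1=\tau_j-2$.
Hence $\tau_j=t_j$ for all $j\geq 0$.
The pairs of type (b) show that the points $4j(\pm1\pm i)$, including $0$, have height $t_j-2=t_{j-1}+1$.
This proves the first statement.
As $4j<\|z\|$, it gives
$$h(z)\leq 3(j-n)+2<\tfrac12-\tfrac34\,d(z)$$
for every even $z\in R(1)$.

Now let $y=\sigma_c$ or $y=\sigma_c\sigma_{c'}$.
The vertices of $y\,\cD(R(y))$ lie in the closed unit disk about $c$.
There is an even point $z_0\in\partial R(y)$ fixed by $y$.
We can take $c+iu_c$ if $y=\sigma_c$, an even corner in cases (a) and (b), and $(4j,4j)$ in case (c).
The only even points in the interior of these rectangles are $c+u_c$ for $y=\sigma_c$ and $(4j-1,4j-1)$ in case (c).
They too are fixed by $y$, so they have been dealt with.
Every other vertex $v$ of $y\,\cD(R(y))$ satisfies $|h(v)-h(z_0)|\leq2$ by \eqref{common face}, and $|v-z_0|\leq2$.
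Therefore $h(v)\leq \frac52-\frac34(d(v)-2)=4-\frac34 d(v)$.
\end{proof}

\subsection{No finite set of tiles suffices}
\begin{Th} \label{counterexample}
The ideal right-angled polyhedron $Q_1$ is commensurable with $\cO$, has $30$ vertices and has volume $11\vol(\cO)$.
It is not tiled by $\cO$.
\end{Th}
\begin{proof}
Here $R(1)=[-2,2]^2$ and $Z=\{\pm1,\pm i\}$.
The four rectangles $R(\sigma_c)$ are the rotations of $[0,3]\times[-1,1]$, and the four remaining rectangles are unit squares.
So $Q_1$ consists of $16+4\cdot6+4=44$ cells, each of volume $\vol(\cO)/4$.
Its vertices and their heights are as follows, where $k=0,1,2,3$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
\text{height} & \text{vertices} & \text{number}\\ \hline
0 & \infty & 1\\
-1 & 2i^k,\quad (2+2i)i^k & 8\\
-2 & (1+i)i^k,\quad \frac15(7\pm i)i^k & 12\\
-3 & i^k,\quad \frac12(1+i)i^k & 8\\
-4 & 0 & 1
\end{array}
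$$
The heights of the even points and of $\frac12(1+i)i^k$ come from Lemma \ref{heights} and \eqref{drop}.
Those of $\sigma_1(\infty)=1$ and $\sigma_1(3\pm i)=\frac15(7\pm i)$, which have colors $0$ and $1$, then follow from \eqref{common face}.

Suppose $Q_1$ is tiled by $\cO$, and take a tile with a vertex at $\infty$.
By Lemma \ref{rectangulation}, its shadow is a square with sides parallel to the axes.
By Theorem \ref{height restricts}, the corners of this square have height at least $-1$ and its center has height at least $-2$.
The only such square with all corners in the second row of the table is $[-2,2]^2$.
Its center has height $-4$, a contradiction.
\end{proof}

\begin{Rem}
Given the list of vertices, the last step can also be checked without heights.
The face of $Q_1$ over $\re z=2$ has vertices $\infty$, $2-2i$, $2$, $2+2i$, and a tiling by $\cO$ cuts it along a diagonal.
The copy of $\cO$ on the inner side of the triangle $2-2i$, $2$, $2+2i$ has the vertex $(6+2i)/5$, which is not a vertex of $Q_1$.
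So the diagonal joins $2$ to $\infty$, and $\cD([0,2]^2)$ is a tile of every tiling.
The inversion $z\mapsto2/\bar{z}$ preserves $Q_1$, so the image of this octahedron is also a tile of every tiling.
These two octahedra are different, and both contain $\cB$.
We do not know whether there is a counterexample with fewer than $30$ vertices.
\end{Rem}

\begin{Th} \label{no finite set}
A finite set $\mathcal{S}$ of ideal right-angled polyhedra tiles $Q_n$ for only finitely many $n$.
In particular, no such set tiles all ideal right-angled polyhedra commensurable with $\cO$.
\end{Th}
\begin{proof}
Let $N$ be the largest number of vertices of a member of $\mathcal{S}$, let $\kappa$ be given by Lemma \ref{inner vertex}, and put $D=\frac43(N+4)$.
Suppose $\mathcal{S}$ tiles $Q_n$.
By Lemma \ref{rectangulation}, some tile $P$ has a vertex at $\infty$ and has $0$ in its shadow.
Let $s$ be the longer side of this shadow.
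By Theorem \ref{height restricts}, each vertex $v\neq\infty$ of $P$ has $h(v)\geq-N$.
By Lemma \ref{heights}, it has $d(v)\leq D$.

The shadow of $P$ lies in $R(1)$, so the vertex of Lemma \ref{inner vertex} has $d(v)\geq\kappa s$.
Hence $s\leq D/\kappa$.
A corner $v$ of the shadow has $\|v\|\leq s$, so $4n-2-s\leq D$.
Therefore $4n-2\leq D+D/\kappa$.
\end{proof}

\subsection{Signed tilings}
Let $L=\ZZ\times\ZZ[i]\times\ZZ\subset V$.
We call a plane a \textit{mirror} if it is defined by some $e\in L$ with $q(e)=1$.
Reflections in mirrors preserve $L$, so they permute the mirrors.
In this subsection we place $\cO$ with vertices $\infty,0,1,i,1+i,(1+i)/2$.
Its faces then lie in mirrors.
We call its images under $\Gamma(\cO)$ \textit{standard octahedra}; they form the classical tessellation of $\HH$ associated with $\ZZ[i]$ (see \cite{Hatcher}).

\begin{Lemma} \label{integral}
An ideal right-angled polyhedron $Q$ commensurable with $\cO$ can be moved by an isometry so that all its faces lie in mirrors.
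\end{Lemma}
\begin{proof}
Lattices with a common subgroup of finite index have the same parabolic fixed points.
So we may assume that the vertices of $Q$ are Gaussian, and that one of them is $\infty$.
After multiplying by a nonzero element of $\QQ(i)$, the shadow has sides parallel to the axes.
Then the four faces at $\infty$ lie in rational planes.
If one face at a vertex lies in a rational plane, then so do all four, as we see by moving that vertex to $\infty$ by $SL_2(\QQ(i))$.
Passing from vertex to vertex along edges, we find that $Q$ is rational.

Choose a vector $e\in V$ with $q(e)=1$ for each face.
For two such vectors, the trace of $s_es_f$ on $V$ is $b(e,f)^2$.
A power of $s_es_f$ is conjugate to an element of $\Gamma(\cO)$, which preserves $L$, so this trace is an algebraic integer.
Hence $b(e,f)\in\ZZ$.
The chosen vectors thus span a lattice $M$ on which $q$ is integer valued.
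It has rank $4$ because $Q$ has finite volume.
It remains to embed $M$ isometrically in $L$, since such an embedding induces an isometry of $\HH$ taking the face planes to mirrors.

Enlarge $M$ to a maximal lattice on which $q$ is integer valued.
Let $v\in M$ be primitive with $q(v)=0$, and write $b(v,M)=k\ZZ$ with $k\geq1$.
The form $q$ is still integer valued on $M+\ZZ v/k$, so $k=1$.
Choose $w\in M$ with $b(v,w)=1$.
Replacing $w$ by $w-q(w)v$, we have $q(w)=0$.
Then $M$ is the orthogonal sum of $\ZZ v+\ZZ w$ and a lattice $K$.
The first summand is isometric to $\ZZ\times0\times\ZZ\subset L$.
By Witt cancellation, we may regard $K$ as a lattice in $\QQ(i)$ with the form $|z|^2$.
For $x,y\in K$ the number $\bar{x}y$ has integral norm and trace, so it lies in $\ZZ[i]$.
Hence $|z|^2$ is integer valued on the $\ZZ[i]$-span of $K$, which is $\beta\ZZ[i]$ for some $\beta\in\QQ(i)$.
An integer which is a sum of two rational squares is a sum of two integer squares, so $|\beta|=|\gamma|$ for some $\gamma\in\ZZ[i]$.
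Multiplication by $\gamma/\beta$ embeds $K$ isometrically in $\ZZ[i]$.
\end{proof}

An octahedron has three \textit{axes}, joining opposite vertices.
Each axis lies in two orthogonal planes of symmetry which contain no other vertex.
We call these six planes \textit{diagonal}.
Diagonal planes through different axes meet at angle $\pi/3$.

\begin{Lemma} \label{pieces}
A mirror meeting the interior of a standard octahedron $O$ is a diagonal plane of $O$.
If $Q$ is an ideal right-angled polyhedron with faces in mirrors and $Q\cap O$ has nonempty interior, then $Q\cap O$ is $O$, a half of $O$ cut off by a diagonal plane, or a quarter of $O$ cut off by the two diagonal planes through an axis.
\end{Lemma}
\begin{proof}
We may take $O=\cO$.
Its diagonal planes are $\re z=1/2$, $\im z=1/2$ and the unit hemispheres centered at $0,1,i,1+i$.
They are mirrors.
The reflections in them generate a group of order $24$ acting on $\cO$ with fundamental domain
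$$\Pi=\{(z,t): 0\leq\re z\leq 1/2,\ 0\leq\im z\leq 1/2,\ |z|^2+t^2\geq1\}.$$
The vertical mirrors are the planes on which $\re z$ or $\im z$ is a fixed element of $\frac12\ZZ$.
The other mirrors are unit hemispheres centered in $\ZZ[i]$, or have radius at most $1/2$.
Since $t\geq1/\sqrt2$ on $\Pi$, no mirror meets the interior of $\Pi$.
This proves the first claim.

It follows that $Q\cap O$ is cut from $O$ by face planes of $Q$ through the center of $O$, and that this center lies in $Q$.
At most two faces of $Q$ contain a given point of $\HH$, and if two do, they are orthogonal.
This proves the second claim.
\end{proof}

Lemmas \ref{integral} and \ref{pieces} recover the tiling by quarters of \cite[Theorem 1.5]{ADFKW}.
To regroup the quarters we use homology.
Give the cells of Section \ref{bipyramid} signs $\varepsilon=\pm1$ so that cells with a common face have opposite signs.

\begin{Lemma} \label{cycle}
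Let $f$ be a finitely supported integer valued function on the cells.
Suppose that for every finite vertex $m$, the sum of $\varepsilon(X)f(X)$ over the eight cells $X$ at $m$ is zero.
Then $\sum_X f(X)\one_X$ is almost everywhere an integer linear combination of indicator functions of copies of $\cO$.
\end{Lemma}
\begin{proof}
Let $G$ be the graph whose nodes are the finite vertices, with one edge for each cell joining its two finite vertices.
Cut each cell along the ideal triangle spanned by its ideal vertices, and unite the eight halves at each finite vertex.
This gives a face to face tiling of $\HH$ by ideal polyhedra, whose dual graph is $G$ and whose edges are the ideal edges of the cells.
Since $\HH$ is simply connected, $H_1(G;\ZZ)$ is generated by the loops of length four around the ideal edges.

Call the finite vertices of $\cB$ top and bottom, and transport these names by $\Gamma(\cB)$.
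Orient the edge of a cell from bottom to top if $\varepsilon=1$, and from top to bottom if $\varepsilon=-1$.
The hypothesis says that $f$ is a $1$-cycle of $G$.
Around an ideal edge the signs alternate, and consecutive cells alternately share a top and a bottom vertex.
So each loop of length four is coherently oriented.
Hence $f$ is an integer linear combination of functions equal to $1$ on the four cells around an ideal edge and to $0$ elsewhere.
These four cells form a copy of $\cO$.
\end{proof}

\begin{Th} \label{signed}
Every ideal right-angled polyhedron $Q$ commensurable with $\cO$ has a signed tiling by $\cO$.
In particular, $\vol(Q)$ is an integer multiple of $\vol(\cO)$.
\end{Th}
\begin{proof}
By Lemma \ref{integral} we may assume that the faces of $Q$ lie in mirrors.
Number the axes of $\cO$ by $k=1,2,3$, and transport the numbers to all standard octahedra by $\Gamma(\cO)$.
Cut every standard octahedron into four quarters around its axis $k$.
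Quarters with a common face are mirror images in that face, so we obtain a tiling $\mathcal{T}_k$ of $\HH$ isometric to the tiling by cells.

Say that a standard octahedron $O$ has type $k$ if $Q\cap O$ is a half or a quarter cut off by planes through axis $k$.
Let $f_k(X)=1$ if the cell $X$ of $\mathcal{T}_k$ lies in $Q$ and in an octahedron of type $k$, and let $f_k(X)=0$ otherwise.
By Lemma \ref{pieces}, almost everywhere
$$\one_Q=\sum_{O\subset Q}\one_O+\sum_{k=1}^3\ \sum_{X\in\mathcal{T}_k}f_k(X)\one_X,$$
where the first sum is over standard octahedra.
So it suffices to show that each $f_k$ satisfies the hypothesis of Lemma \ref{cycle}.

A finite vertex $m$ of $\mathcal{T}_k$ lies on an edge shared by four standard octahedra $O_1,\dots,O_4$, numbered cyclically.
By Lemma \ref{pieces} there are three mirrors through $m$: two contain this edge, and the third, $H$, is perpendicular to it.
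The plane $H$ contains axis $k$ of each $O_j$, and it separates the two cells $X_j^+,X_j^-\subset O_j$ at $m$.
We take all the $X_j^+$ on the same side of $H$.
Up to sign, the sum in Lemma \ref{cycle} is
\begin{equation} \label{alternating}
\sum_{j=1}^4(-1)^j\bigl(f_k(X_j^+)-f_k(X_j^-)\bigr).
\end{equation}
Suppose some term is nonzero.
Then $m\in Q$ and $H$ is a face plane of $Q$, say with $Q$ on the side of the $X_j^+$.
Since $m$ is not a vertex of $Q$, the polyhedron $Q$ agrees near $m$ with the union of either all four $X_j^+$ or two consecutive ones.
For these $j$ the octahedron $O_j$ has type $k$, and $f_k(X_j^+)-f_k(X_j^-)=1$.
For the other $j$, neither $X_j^+$ nor $X_j^-$ lies in $Q$.
In both cases \eqref{alternating} is zero.
\end{proof}

\begin{Rem}
For $Q_1$ one negative tile is enough.
Take the columns over the four quadrants of $[-2,2]^2$, the four octahedra formed by the cells around the ideal edges from $0$ to $\pm1\pm i$, and the four rotations of $\sigma_1\cD([1,3]\times[-1,1])$.
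These twelve copies of $\cO$ cover the octahedron $\cD([-1,1]^2)$ twice and the rest of $Q_1$ once.
\end{Rem}

\subsection{Arithmetic polyhedra}
\begin{Cor}
Up to isometry, infinitely many ideal right-angled polyhedra commensurable with $\cO$ have no tiling by two or more ideal right-angled polyhedra commensurable with $\cO$.
\end{Cor}
\begin{proof}
By Theorem \ref{signed} and induction on $\vol(Q)/\vol(\cO)$, the polyhedra with no such tiling together tile every ideal right-angled polyhedron $Q$ commensurable with $\cO$.
By Theorem \ref{no finite set} there are infinitely many of them.
\end{proof}

\begin{Cor} \label{volumes}
The volumes of arithmetic ideal right-angled polyhedra are exactly the positive integer multiples of $\vol(\cO)$, of $\vol(\mathcal{A})$ and of $\vol(\mathcal{R})$.
\end{Cor}
\begin{proof}
By \cite[Theorems 1.4 and 1.5]{ADFKW}, the polyhedra $\cO,\mathcal{A},\mathcal{R}$ are arithmetic, and every arithmetic ideal right-angled polyhedron is commensurable with $\cO$, is tiled by $\mathcal{A}$, or is tiled by $\mathcal{R}$.
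Together with Theorem \ref{signed}, this shows that no other volume occurs.
Conversely, put a vertex of one of the three polyhedra at $\infty$ and reflect repeatedly in parallel vertical faces.
A row of $k$ consecutive copies is an ideal right-angled polyhedron in the same commensurability class, with $k$ times the volume.
\end{proof}

\end{document}
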